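# CRITICAL FORCE FOR A KINK IN A MODULATED DISORDERED SYSTEM OF ARBITRARY LENGTH

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the depinning force of a kink in the dc-driven sine-Gordon model with weak, periodically modulated white-noise disorder. The full field equation is treated, with no collective-coordinate ansatz. As the disorder amplitude $\eta$ tends to zero, the critical force of a sample of length $\ell$ approaches a deterministic function of $\eta^2\ln\ell$, uniformly in $\ell$. This function is not monotonic. It first grows as $\sigma\eta\sqrt{2\ln\ell}$, with $\sigma$ an explicit function of the modulation wave number. It then reaches a maximum of order one, independent of $\eta$, and decays to zero because rare fluctuations destroy all static states. On the initial part of the rising branch we also prove a Gumbel law with explicit constants.

## I. INTRODUCTION

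Quenched disorder acts on a driven nonlinear medium in two ways: it traps solitons, and it weakens the metastable background that carries them. A standard setting for both effects is the sine-Gordon equation

$$\Phi_{tt}-\Phi_{xx}+[1+\epsilon(x)]\sin\Phi=-(\Gamma/8)\Phi_t+f, \tag{1}$$

with damping $\Gamma$ and drive $f$. We consider a disordered sample of length $\ell$ in an infinite line:

$$\epsilon=\epsilon_\ell=\eta\,m(x)\,W'(x)\,\mathbf 1_{[0,\ell]}(x). \tag{2}$$

Here $W'$ is unit Gaussian white noise and $m=\sin kx$, with $k>0$ fixed. The unmodulated case $m\equiv1$ is also allowed.

Kinks in unmodulated disorder have long been studied as quasiparticles [1–4]. Majerníková, Riedel and Malomed [5] introduced the modulated model (their sign of $f$ is obtained from $x\to-x$, $\Phi\to2\pi-\Phi$). They averaged the local maxima of a collective-coordinate force and found a critical force proportional to $\eta$, far above the mean-field value proportional to $\eta^2$. That average describes a typical trap. The threshold of the whole sample, whose size dependence they noted, was left undetermined.

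Gumbel statistics of critical forces are known for particles and elastic manifolds [6,7]. Rigorous depinning results exist for fronts in bounded, weakly inhomogeneous media [8,9], and rare events have been analyzed for the energy of a diffuse interface [10]. Rare regions are also known to limit metastability in other driven systems [11,12]. To our knowledge, the competition between these effects has not been resolved for Eq. (1).

A *static state of charge $n$* at force $f\in(0,1)$ is a solution of

$$u''=(1+\epsilon)\sin u-f,\qquad u(-\infty)=a,\quad u(+\infty)=a+2\pi n, \tag{3}$$

where $a=\arcsin f$. Its shape is unrestricted. Let $f_n(\epsilon)$ be the supremum of the forces at which such a state exists, or zero if there are none. The critical force is $f_{\rm cr}(\ell)=f_1(\epsilon_\ell)$. Above it no static kink exists. Below it, as we shall see, there is one that locally minimizes the energy.

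For compactly supported functions $h$, put

$$I(h)=\frac12\int\frac{h^2}{m^2}\,dx,\qquad \mathcal K_s=\{h: I(h)\le s\}, \tag{4}$$

$$P(s)=\sup_{h\in\mathcal K_s}\sup_{n\ne0}f_n(h),\qquad N(s)=\inf_{h\in\mathcal K_s}\sup_n f_n(h). \tag{5}$$

Thus $P$ measures the strongest pinning site of cost at most $s$. The function $N$ measures the most dangerous nucleation site, that is, the one which first loses all its static states. Let $F=\min(P,N)$. Our main result is that, in probability as $\eta\to0$,

$$\boxed{\ \sup_{\ell\ge1}\big|f_{\rm cr}(\ell)-F(\eta^2\ln\ell)\big|\to0.\ } \tag{6}$$

Both $P$ and $N$ are continuous. The first is nondecreasing, and the second is nonincreasing with $N(\infty)=0$. For small $s$,

$$P(s)=\sigma\sqrt{2s}+O(s),\qquad 1-N(s)\asymp s^{4/7}, \tag{7}$$

$$\sigma^2=\frac{8(1+|\rho|)}{15\pi^2},\qquad \rho=(1-k^4)\frac{\pi k}{\sinh\pi k}, \tag{8}$$

with $|\rho|=1$ for $m\equiv1$. Consequently $\sup_\ell f_{\rm cr}(\ell)$ tends to $f_*=\max F\in(0,1)$, which does not depend on $\eta$. This number is bounded away from zero uniformly in $k$. It is at least $1/3$ if $m\equiv1$ or $k\le1/3$.

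Section II shows how static states can be split and glued in a rough medium. Section III establishes the properties of $P$ and $N$. Section IV proves Eq. (6) and finds the fluctuations of $f_{\rm cr}$ for $1\ll\ln\ell\ll\eta^{-2/3}$.

## II. STATIC KINKS IN A ROUGH MEDIUM

This section is deterministic. A *medium* is a compactly supported distribution $\epsilon=B'$ with $B$ continuous. We use the norm

$$\|\epsilon\|=\sup_{0\le y-x\le1}|B(y)-B(x)|.$$

It does not increase under restriction to an interval, and $\|h\|\le\|h\|_{L^2}$. For $\psi\in H^1_{\rm loc}$ we define $\psi\epsilon=(\psi B)'-\psi'B$, so that

$$\Big|\int_x^y\psi\epsilon\Big|\le\Big(|\psi(y)|+\int_x^y|\psi'|\Big)\|\epsilon\|,\qquad 0\le y-x\le1. \tag{9}$$

A region where $\epsilon=0$ is called *clean*. There Eq. (3) conserves $u'^2/2+\cos u+fu$. Each saddle $a+2\pi n$ has a homoclinic loop, on which $|u'|\le p_f$, where

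$$p_f^2=4\int_f^1\arccos t\,dt\le4.$$

The other unstable branch has $u'<0$, and the other stable branch has $u'>0$. Hence every static state obeys

$$u'\le p_f\ \text{ left of the medium},\qquad u'\ge-p_f\ \text{ right of it}. \tag{10}$$

### A. Barriers

Supersolutions are a standard tool in pinning problems [8,13]. Here a *supersolution at force $f$* is a $C^1$ function with $u''=(1+\epsilon)\sin u-q$, where $q\in L^1_{\rm loc}$ and $q\ge f$. A *barrier of charge $n$* is a supersolution equal to $\pi/2$ near $-\infty$ and to $\pi/2+2\pi n$ near $+\infty$. We need three facts.

**(i) No touching.** *Let $U$ be a supersolution at force $f$. If $u\in H^1_{\rm loc}$ satisfies $u\le U$ and $u''\ge(1+\epsilon)\sin u-g$ with $g<f$, then $u<U$.*

Put $d=U-u$ and $\psi=\sin U-\sin u$. Then $d''\le(1+\epsilon)\psi-(f-g)$, so $d'$ is a continuous function minus a nondecreasing one. At a zero $x_0$ of $d\ge0$, both one-sided derivatives must therefore vanish. Thus $\psi(x_0)=0$ and $\psi'\to0$ at $x_0$. By Eq. (9),

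$$d'(x)\le-(f-g)(x-x_0)+o(x-x_0)$$

to the right of $x_0$. This contradicts $d\ge0$.

**(ii) Joining to a constant.** Let $0<g<f<1$. Call $x_0$ a *rest point* if $|u'(x_0)|\le\beta$ and $\sin u(x_0)\ge f-\beta$. Let $c$ be the point of $\pi/2+2\pi\mathbb Z$ nearest to $u(x_0)$. For $0\le\tau\le1$ set

$$v(x_0+T\tau)=u(x_0)+[c-u(x_0)](3\tau^2-2\tau^3)+Tu'(x_0)\tau(1-\tau)^2,$$

and let $v=c$ afterwards. Then $|v''|\le3\pi/T^2+4\beta/T$ and $\sin v\ge f-\beta-\beta T$.

Choose $T$ large and then $\beta$ small. Then $v$ continues $u$ as a clean supersolution at force $g$, with $|v'|\le1$. The same construction works to the left and ends at the same constant. In particular, a static state at force $f$ yields a barrier of the same charge at every smaller positive force.

**(iii) From barriers to states.** *If barriers $U_1,U_2$ of charges $n_1\le n\le n_2$ exist at force $f$, then a static state of charge $n$ exists at each $g\in(0,f)$.*

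Let $V(u)=-\cos u-gu$. Let $a_\pm$ be the required limits, used for $\pm x>0$. Minimize

$$\int\big[u'^2/2+V(u)-V(a_\pm)\big]dx-\int\epsilon\cos u$$

subject to $u\le\min\{U_2,\,U_1+2\pi(n-n_1)\}$.

Outside a bounded interval, the constraint makes $V(u)-V(a_\pm)$ at least a positive multiple of $\min(|u-a_\pm|,|u-a_\pm|^2)$. Inside it, $V(u)$ is bounded below. The disorder term is $O(1+\|u'\|_{L^2})$ and is weakly continuous in $H^1_{\rm loc}$. So a minimizer exists and has the limits $a_\pm$.

Downward variations give $u''\ge(1+\epsilon)\sin u-g$. By (i) the constraint is nowhere active. Hence $u$ solves Eq. (3) and is a local energy minimum.

It follows that $f_n$ is also the supremum of the forces admitting a barrier of charge $n$. Static states exist throughout $(0,f_n)$, and

$$f_n\ge\min(f_{n_1},f_{n_2})\qquad(n_1\le n\le n_2). \tag{11}$$

### B. Changing the medium

A supersolution can be transported explicitly from $\epsilon$ to $\epsilon+\nu$. Write $\nu=B'$ and put

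$$\theta(x)=\frac12\int_0^1(1-t)[B(x-t)-B(x+t)]\,dt.$$

Then $\theta$ is $C^1$ with compact support, and $\theta''=\nu-r$, where $r=[B(x+1)-B(x-1)]/2$. Each of $|\theta|,|\theta'|,|r|$ is at most $\|\nu\|$.

Let $\Psi(\theta,u)$ solve $\Psi_\theta=\sin\Psi$ with $\Psi(0,u)=u$. This flow satisfies $\Psi_u\sin u=\sin\Psi$, $\Psi_u>0$, $\Psi_u=1+O(\theta)$ and $\Psi_{uu}=O(\theta)$. For $\tilde u=\Psi(\theta(x),u(x))$, differentiation gives $\tilde u''=(1+\epsilon+\nu)\sin\tilde u-\tilde q$, with

$$\tilde q=\Psi_uq+r\sin\tilde u-\Psi_{\theta\theta}\theta'^2-2\Psi_{\theta u}\theta'u'-\Psi_{uu}u'^2.$$

Therefore, if $\|\nu\|\le1$, then wherever $|u'|\le M$ we have

$$\tilde q\ge f-C(1+M^2)\|\nu\|,\qquad|\tilde u'-u'|\le C(1+M)\|\nu\|. \tag{12}$$

The charge of a barrier is preserved. The constant $C$ is absolute; in particular, it does not depend on the length of the medium.

### C. Dilute media

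Fix $s>0$, $0<g<f<1$, and put $M_0=1+\sqrt{6/f}$. Call $\epsilon$ *dilute* if $\|\epsilon-H\|\le\delta$ for a finite sum $H=\sum_jh_j$ of *pieces* with $\int h_j^2\le2s$. The pieces must be supported in intervals $J_j$ separated by gaps of length at least $D$.

*For suitable $D$ and $\delta$, depending only on $s,f,g$, every dilute medium has the following properties.*

- **Splitting.** If $f_n(\epsilon)>f$, there are integers $n_j$ with sum $n$ and $f_{n_j}(h_j)\ge g$.
- **Local splitting.** Suppose $u$ solves the static equation at force $f$ on $(-\infty,y]$, with $u'(-\infty)=0$ and $u'(y)\ge-M_0$. Then $\sup_nf_n(h_j)\ge g$ whenever $J_j$ lies left of $y-D$.
- **Gluing.** If $f_{n_j}(h_j)>f$ for all $j$, then $f_{\sum n_j}(\epsilon)\ge g$. Moreover $|n_j|\le C(s,f,g)(1+|J_j|)$.

*Bound on the slope.* Put $\bar f=(f+g)/2$. Suppose the slope of a supersolution at force $f$ climbs from $M_0$ to $M$ on $[x,y]$, staying between these values. Apply Eq. (12) with $\nu=H-\epsilon$. For $\delta$ small in terms of $M$, we obtain on $[x,y]$ a supersolution for $H$ at force $\bar f$, with $|\tilde u'-u'|\le1$. Since $|H|\le g/2+H^2/2g$,

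$$(\tilde u'^2/2+\cos\tilde u)'=\tilde u'(H\sin\tilde u-\tilde q)\le\frac{(M+1)H^2}{2g}-\frac g2. \tag{13}$$

If $gD>(M+1)^2+4$, the interval cannot contain a whole gap. It then meets at most one piece, and integration gives

$$(M-1)^2\le(M_0+1)^2+4+2(M+1)s/g.$$

Fix $M$ so large that this fails. Then $u'\le M$ to the right of any point where $u'\le M_0$. By reflection, $u'\ge-M$ to the left of any point where $u'\ge-M_0$. So $|u'|\le M$ for barriers, for static states, and for the solution in the local statement.

*Rest points.* Transform such a function to the medium $H$. We claim that $\tilde u$ has a rest point, relative to $\bar f$, in every clean interval of length $D$, if $D$ is large.

An interior local minimum is a rest point, because $\tilde u$ is strictly concave where $\sin\tilde u<\bar f$. If there is no such minimum, $\tilde u$ is monotone on half the interval. By the identity in Eq. (13), its variation there is at most $[(M+1)^2+4]/2g$. Some unit subinterval then carries a variation $\omega=O(1/D)$. Its first and last thirds contain points $x_1,x_2$ with $|\tilde u'|\le3\omega$. From

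$$-6\omega\le\tilde u'(x_2)-\tilde u'(x_1)\le(x_2-x_1)[\sin\tilde u(x_1)+\omega-\bar f]$$

we get $\sin\tilde u(x_1)\ge\bar f-19\omega$. This proves the claim.

*Splitting.* Cut $\tilde u$ at one rest point in each gap, and continue each segment to constants by (ii). Up to multiples of $2\pi$, this gives barriers for the separate pieces at force $g$. The two sides of a cut end at the same constant, so the charges add. The local statement uses only the two cuts adjacent to $J_j$.

*Gluing.* Take a static state of charge $n_j$ for each $h_j$ at force $f$. Outside $J_j$ it follows separatrices with $|u'|\le M$. It therefore comes $\beta$-close to its limiting saddles within a distance depending only on $f,M,\beta$. This gives the bound on $n_j$.

Join each state to constants at those points, at force $\bar f$. For large $D$ the resulting barriers, shifted by multiples of $2\pi$, fit together into a barrier for $H$. Equation (12) turns it into a barrier for $\epsilon$ at force $g$. All three properties are proved.

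Gluing with a single piece shows that the functions $f_n$ are uniformly equicontinuous on $\mathcal K_s$ in the norm $\|\cdot\|$. Since $\mathcal K_s=\sqrt s\,\mathcal K_1$, both $P$ and $N$ are continuous. They are monotone by definition, with $P(0)=0$ and $N(0)=1$.

## III. OPTIMAL PINNING AND NUCLEATION SITES

### A. Weak pinning

Let $\Phi_0=4\arctan e^x$. The first-order force on a kink centered at $\xi$ is

$$G(\xi)=-\frac2\pi\int\epsilon(x)\tanh(x-\xi)\,\mathrm{sech}^2(x-\xi)\,dx.$$

We show that, for $\|\epsilon\|$ below an absolute constant and all $n\ge1$,

$$f_n(\epsilon)\le f_1(\epsilon)=\sup_\xi G(\xi)+O(\|\epsilon\|^2). \tag{14}$$

We first construct a family of exact profiles (compare Refs. [8,9]). The equation $w''=w\cos\Phi_0$ has the solutions $y_1=\mathrm{sech}\,x$ and $y_2=(\sinh x+x\,\mathrm{sech}\,x)/2$, with Wronskian one. Given $\nu$ of finite norm, put $\varphi=\pi^{-1}\int y_1\nu$ and

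$$w=y_2\int_{-\infty}^xy_1(\nu-\varphi)-y_1\int_0^xy_2(\nu-\varphi).$$

Then $w''-w\cos\Phi_0=\nu-\varphi$. By Eq. (9) and the choice of $\varphi$, the two integrals are $O(e^{-|x|}\|\nu\|)$ and $O(e^{|x|}\|\nu\|)$. Hence $\|w\|_{C^1}+|\varphi|\le C\|\nu\|$.

Now insert

$$\nu=\epsilon(\cdot+\xi)\sin(\Phi_0+w)+\sin(\Phi_0+w)-\sin\Phi_0-w\cos\Phi_0.$$

The resulting map of $w$ is a contraction on a $C^1$ ball of radius $O(\|\epsilon\|)$. Its fixed point gives a solution $u_\xi(x)=(\Phi_0+w)(x-\xi)$ of the static equation at force

$$\varphi(\xi)=G(\xi)+O(\|\epsilon\|^2).$$

Both $w$ and $\varphi$ are continuous in $\xi$. They vanish as $|\xi|\to\infty$, because $\|\epsilon(\cdot+\xi)\sin\Phi_0\|\to0$.

If $\varphi(\xi)>0$, each clean tail of $u_\xi$ stays near a saddle and so converges to it. Thus $f_1\ge\sup\varphi$.

Conversely, suppose a barrier $U$ of charge $n\ge1$ exists at a force $f>\sup\varphi\ge0$. Assume $U\ge2\pi j$ for an integer $j\le0$. By (i), $\inf U>2\pi j$, so $u_\xi+2\pi j<U$ for large $\xi$. Now decrease $\xi$. Contact at finite $x$ is excluded by (i), and contact at infinity by the limiting values of $U$. Letting $\xi\to-\infty$ gives $U\ge2\pi(j+1)$.

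Iteration yields $U\ge2\pi$, which is false at $-\infty$. This proves Eq. (14).

To evaluate $P$, let $S_{2j}$ be the Fourier transform of $\mathrm{sech}^{2j}x$ at wave number $2k$. Then

$$S_2=\frac{2\pi k}{\sinh\pi k},\qquad S_{2j+2}=\frac{2(k^2+j^2)}{j(2j+1)}S_{2j}. \tag{15}$$

The recursion follows by differentiating $\mathrm{sech}^{2j}x$ twice. It gives $S_4-S_6=4\rho/15$, and hence

$$v(\xi)\equiv\frac4{\pi^2}\int m^2(x)\,(\tanh^2\mathrm{sech}^4)(x-\xi)\,dx=\frac{8(1-\rho\cos2k\xi)}{15\pi^2}. \tag{16}$$

For $m\equiv1$, $v=16/15\pi^2$. By the Cauchy–Schwarz inequality, the supremum of $G(\xi)$ over $\mathcal K_s$ is $\sqrt{2sv(\xi)}$. Reflection preserves $\mathcal K_s$ and reverses charges. Thus Eq. (14) gives $P(s)=\sigma\sqrt{2s}+O(s)$ uniformly in $k$, with $\sigma^2=\max v$.

To this order, the strongest traps are centered at antinodes of the modulation for $k<1$ and at its nodes for $k>1$. At $k=1$ the modulation drops out of $v$.

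### B. Loss of all static states

Put $A=\arccos f$ and $\mu^2=(1-f)/A$. Concavity gives $\sin(a+w)\ge f+\mu^2w$ for $0\le w\le A$. The decaying solution of $-w''+\mu^2w=|h|$ satisfies $0\le w\le\|h\|_{L^2}/(2\mu^{3/2})$. If this bound is at most $A$, then $a+w$ is a supersolution at force $f$. Joining it to constants, we find

$$N(s)\ge f\qquad\text{if}\qquad s\le2(1-f)^{3/2}(\arccos f)^{1/2}. \tag{17}$$

For the opposite bound, let $-1\le h\le0$ be supported in $[0,L]$. A static state has $u''\le1+h-f$. By Eq. (10), its existence requires

$$\int|h|\le(1-f)L+2p_f. \tag{18}$$

For $f$ near one, take $h=-4(1-f)m^2$ on $[0,L]$. Let $L$ be the first multiple of the period of $m$ above $2p_f/(1-f)$, using period one if $m\equiv1$. Then Eq. (18) fails, while $I(h)=O((1-f)^{7/4})$. Together with Eq. (17), this proves the second relation in Eq. (7).

For any $f\in(0,1)$, take instead $L>8/f$. Let $h=-1$ on $[0,L]$, except that $h=0$ on a neighborhood of the zeros of $m$ of measure below $fL/2$. The cost is finite, and Eq. (18) again fails. Hence $N(\infty)=0$.

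### C. Height of the maximum

The two curves therefore meet at some $s_*>0$. We have $F=P$ before this point and $F=N$ after it, so $f_*=F(s_*)\in(0,1)$.

Equation (17) gives $N(1.2)\ge1/3$. Since $\sigma^2\ge8/15\pi^2$, the uniform expansion of $P$ gives a positive lower bound on $f_*$ independent of $k$.

For an explicit bound, set $f=1/3$. Define an increasing profile by $u'^2=2E(u)$, with $E(a)=0$ and $dE/du=(1+h)\sin u-f$. Take $h=\pi/3$ where $\pi/2<u<\pi$, $h=-\pi/3$ where $\pi<u<3\pi/2$, and $h=0$ elsewhere. Then $E(a+2\pi)=0$, and

$$E(\pi/2)>0.53,\qquad E(\pi)>2.05,\qquad E(3\pi/2)>1.57.$$

The function $E$ increases on $(a,\pi/2)$, is concave on $(\pi/2,\pi)$, and decreases on $(\pi,a+2\pi)$. The profile is therefore a static state of charge one. The support of $h$ has length less than

$$\frac{\pi}{\sqrt{1.06}+\sqrt{4.10}}+\frac{\pi/2}{\sqrt{3.14}}<1.92.$$

Center it at an antinode. For $k\le1/3$ or $m\equiv1$, we get $I(h)<0.96(\pi/3)^2/\cos^2(0.32)<1.2$. In these cases $f_*\ge F(1.2)\ge1/3$.

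## IV. CRITICAL FORCE OF A RANDOM SAMPLE

We write $\ell_t=\exp(t/\eta^2)$.

### A. Long samples are dilute

Fix $0\le c\le s$, $\gamma>0$, $D\ge1$ and $\delta>0$. Fix also at most two shapes $h_*\in\mathcal K_c$ with $I(h_*)<s-2\gamma$.

*With probability tending to one, all the media $\epsilon_\ell$ with $\ell_{s-\gamma}\le\ell\le\ell_{s+\gamma}$ are dilute, with lengths $|J_j|$ bounded independently of $\eta$. Furthermore:*

1. *Every piece belongs to $\mathcal K_{s+2\gamma}$.*
2. *At most $\ell_{s-c+2\gamma}$ pieces lie outside $\mathcal K_c$.*
3. *For each shape, at least $\ell_{s-I(h_*)-2\gamma}$ pieces are translates of $h_*$ inside $[0,\ell_{s-\gamma}]$.*

This is a statement of Erdős–Rényi type [14]. We use Schilder's theorem and the contraction principle [15]. For the noise $\eta mW'$ on a fixed interval, they give

$$\limsup\eta^2\ln\Pr(\mathcal C)\le-\inf_{\mathcal C}I,\qquad\liminf\eta^2\ln\Pr(\mathcal O)\ge-\inf_{\mathcal O}I$$

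for sets $\mathcal C$ closed and $\mathcal O$ open in $\|\cdot\|$.

Let $R$ be a large multiple of the period. Cover the sample by the windows $[(2j-1)R,(2j+2)R]$. Each consists of three blocks, and neighboring windows share an outer block.

The noise in a window is farther than $\delta/3$ from $\mathcal K_t$ with probability at most $\ell_{-t+o(1)}$. Apply Markov's inequality with $t=s+2\gamma$ and with $t=c$. With probability tending to one, the windows have approximants within $\delta/3$ that obey statements 1 and 2.

The noise is within $\delta/3$ of a copy of $h_*$ in the middle block with probability at least $\ell_{-I(h_*)+o(1)}$. Disjoint windows are independent. Reserve a fixed fraction of those in $[0,\ell_{s-\gamma}]$ for each shape, and use that copy as the approximant whenever possible. Chebyshev's inequality gives the count in statement 3.

Now restrict all approximants to $[0,\ell]$. Their $L^2$ norms are bounded. For large $R$, each outer block therefore contains an interval of length $D$ on which one of its approximants has norm at most $\delta/3$. Take these intervals as gaps, and the approximants between them as pieces. A unit interval meets at most one gap and one $J_j$, so the total error is at most $2\delta/3+\delta/3$. This proves the statement.

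### B. Exponentially long samples

Fix $s\ge0$. We bound $f_{\rm cr}$ simultaneously for all $\ell$ with $|\eta^2\ln\ell-s|\le\gamma$, on the event just constructed. The constants $D,\delta$ are taken from Sec. II C, with $s+2\gamma$ in place of $s$.

*Upper bound.* Let $F(s)<g<f<1$, and suppose $f_{\rm cr}>f$.

If $P(s)<g$, choose $\gamma$ with $P(s+2\gamma)<g$. Splitting produces a piece with $f_{n_j}(h_j)\ge g$ and $n_j\ne0$, a contradiction.

If $N(s)<g$, continuity provides $h_*$ with $I(h_*)<s$ and $\sup_nf_n(h_*)<g$. For small $\gamma$ it occurs as a piece, which again contradicts splitting. Hence $f_{\rm cr}\le f$ in both cases.

*Lower bound.* Let $0<g<f<\hat f<F(s)$. Some pieces may admit only nonzero charges, and these charges have to be compensated elsewhere.

Let $c_0\in(0,s)$ be the smallest solution of $P(c_0)=\hat f$. If $I(h)<c_0$, no nonzero charge has a threshold above $\hat f$. Since $N(s)>\hat f$, it follows that $f_0(h)>\hat f$. By equicontinuity, we can choose $\gamma$ so that

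$$c_0+5\gamma<s,\qquad f_0>f\ \text{ on }\mathcal K_{c_0+5\gamma},\qquad N(s+2\gamma)>f.$$

There is $h_*\in\mathcal K_{c_0}$ with $f_n(h_*)>f$ for some $n\ge1$, after a reflection if necessary. By Eq. (11), $f_1(h_*)>f$. Thus $h_*$ can carry charge $0$ or $1$, and its mirror image can carry $0$ or $-1$.

Apply Sec. IV A to these two shapes, with $c=c_0+5\gamma$. Every piece admits some charge with threshold above $f$, and all but $\ell_{s-c_0-3\gamma}$ of them admit zero. The exceptional charges are bounded, so their sum is $O(\ell_{s-c_0-3\gamma})$.

Each of the two shapes occurs at least $\ell_{s-c_0-2\gamma}$ times, which is exponentially more. We can therefore choose their charges so that the total is exactly one. Gluing gives $f_{\rm cr}\ge g$.

A finite covering and the continuity of $F$ now prove Eq. (6) on $1\le\ell\le\ell_S$, for every fixed $S$.

### C. Samples of unrestricted length

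In still longer samples, a solution might cross a nucleation site with a very large slope. The following estimate excludes this.

*Fix $f\in(0,1)$ and extend the noise to the whole line. Consider the event that some solution of the static equation has $u'(z)=M_0$ at a point $z$ of a given unit interval, and $u'\ge M_0$ on $[z,z+X]$. For small $\eta$ and all large $X$, its probability is at most $2e^{-X}$.*

For fixed initial data $\alpha=(z,u(z))$, the solution obeys the Itô system

$$du=p\,dx,\qquad dp=(\sin u-f)\,dx+\eta m\sin u\,dW.$$

Put $Q=p+(\cos u)/p$. While $p\ge M_0-1$, Itô's formula shows that $Q$ has drift at most $-f+3/p^2\le-f/2$. Its noise coefficient is at most $2\eta$ in modulus. By the exponential martingale inequality, $p$ stays above $M_0-1$ over a length $X-1$ with probability at most $e^{-c_1X/\eta^2}$, where $c_1=c_1(f)>0$.

The data $\alpha$ range over a rectangle, since $u(z)$ matters only modulo $2\pi$. Extend each solution as a constant to the left of $z$. The coefficients are globally Lipschitz, so the Burkholder and Gronwall inequalities give

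$$\mathbb E\sup_x|p_\alpha-p_{\alpha'}|^6\le e^{CX}|\alpha-\alpha'|^3$$

over the length in question, uniformly in $\eta\le1$.

By Kolmogorov's continuity estimate, a net of $e^{C'X}$ initial data approximates every $p_\alpha$ within one, except with probability $e^{-X}$. A union bound over the net proves the estimate for small $\eta$.

Now take $0<g<f<1$, and choose $s$ with $N(s)<g$. Choose $h_*$ and $\gamma$ as in the upper bound, and put $Y=\ell_{s+\gamma}$. Suppose a sample with $\ell\ge Y$ has a static state at force $f$. By Eq. (10), $u'(\ell)>-M_0$.

If $u'<-M_0$ throughout $[Y/2,Y]$, there is $z\ge Y$ with $u'(z)=-M_0$ and $u'\le-M_0$ on $[z/2,z]$. The mirror image of our estimate, summed over unit intervals, bounds the probability of this by $O(e^{-Y/2})$.

Otherwise $u'(y)\ge-M_0$ at some $y\in[Y/2,Y]$. On $(-\infty,y]$ the medium coincides with $\epsilon_Y$. Local splitting then contradicts the presence of $h_*$ in $[0,\ell_{s-\gamma}]$.

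So, with probability tending to one, both $f_{\rm cr}(\ell)$ and $F(\eta^2\ln\ell)$ lie in $[0,f]$ for all $\ell\ge Y$. Since $f$ is arbitrary, the proof of Eq. (6) is complete.

### D. Fluctuations on the rising branch

Let $\ell\to\infty$ with $\eta^2\ln\ell\to0$. The Gaussian tail of Brownian maxima gives $\|\epsilon_\ell\|=O(\eta\sqrt{\ln\ell})$ in probability. By Eq. (14),

$$f_{\rm cr}=\sup_\xi G(\xi)+O(\eta^2\ln\ell) \tag{19}$$

in probability. Let $\eta Z(\xi)$ be the function $G$ for noise on the whole line. It is a smooth Gaussian process with periodic covariance. Extremes of such processes are classical [16]; we give the derivation to obtain the constants.

The variance of $Z$ is $v$. The derivative of $\tanh x\,\mathrm{sech}^2x$ is $3\,\mathrm{sech}^4x-2\,\mathrm{sech}^2x$, so Eq. (15) gives

$$\lambda(\xi)\equiv\mathrm{Var}\,Z'=\frac{32(1-\rho_1\cos2k\xi)}{21\pi^2},\qquad\rho_1=\frac{10+7k^2+3k^6}{10}\,\frac{\pi k}{\sinh\pi k}.$$

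For $m\equiv1$, $\lambda=64/21\pi^2$.

By Rice's formula [17], the rate of upcrossings of the level $\sigma b$ is the density of $Z$ at that level times $\mathbb E[(Z')_+\mid Z=\sigma b]$. If $k=1$ or $m\equiv1$, then $v$ is constant. The mean number of upcrossings in $[0,\ell]$ is then asymptotic to

$$\Lambda(b)=\frac{\ell\,\overline{\sqrt\lambda}}{2\pi\sigma}\,e^{-b^2/2}, \tag{20}$$

where the bar denotes the average over a period.

In the remaining cases, expand near a maximum $\xi_0$ of $v$. Put $\xi=\xi_0+\tau/b$ and $\kappa^2=|v''(\xi_0)|/2\sigma^2$. For large $b$, the density becomes $e^{-b^2/2-\kappa^2\tau^2/2}/(\sqrt{2\pi}\sigma)$. The conditional law of $Z'$ has limiting mean $-\sigma\kappa^2\tau$ and variance $\lambda(\xi_0)$. Integrating over $\tau$ and summing over the $k\ell/\pi$ maxima gives

$$\Lambda(b)=\frac{k\ell}{\pi}\,\frac{e^{-b^2/2}}{\sqrt{2\pi}\,b}\left[1+\frac{10(1+\rho_1\,\mathrm{sgn}\rho)}{7k^2|\rho|}\right]^{1/2}. \tag{21}$$

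Define $b_\ell>0$ by $\Lambda(b_\ell)=1$, so that $b_\ell\sim\sqrt{2\ln\ell}$. At $b=b_\ell+t/b_\ell$ we have $\Lambda\to e^{-t}$. It remains to exclude clusters of upcrossings.

Divide the line into equal cells whose endpoints are minima of $v$. The level is exceeded at a given endpoint with probability $o(1/\ell)$. Suppose there are two upcrossings $\xi,\xi'$ in a given cell or pair of cells, and let $d>0$ be small.

- If $|\xi-\xi'|\ge d$, the field $[Z(\xi)+Z(\xi')]/2$ reaches $\sigma b$. Its variance is uniformly below $\sigma^2$, because $\mathrm{Var}[Z(\xi)-Z(\xi')]$ is bounded away from zero.
- If $|\xi-\xi'|<d$, Rolle's theorem gives a zero $\zeta$ of $Z''$ between them. Then $Z(\xi)+c_2Z''(\zeta)$ reaches $\sigma b$. For small $c_2>0$, and then small $d$, its variance is also uniformly below $\sigma^2$. The reason is that $\mathrm{Cov}(Z,Z'')=v''/2-\lambda<0$ at maxima of $v$.

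By Borell's inequality [17], two upcrossings thus have probability $O(\ell^{-1-c_3})$ for some $c_3>0$. For a smooth Gaussian process with positive variance, every moment of the number of crossings in a cell is bounded uniformly in the level [17, Chap. 3]. Hölder's inequality then shows that the exceedance probability of a cell equals its mean number of upcrossings, up to $o(1/\ell)$.

Finally, cut off the kernel of $Z$ smoothly at distance $(\ln\ell)^2$. This changes $Z$ on the sample by less than $1/\ell$, except with probability $O(\ell^{-3})$. Each cell now depends on only $O(\ln^2\ell)$ others. The joint exceedance probability is $o(1/\ell)$ for adjacent cells and $O(\ell^{-1-c_3})$ for other pairs.

The error in the Poisson approximation for the number of exceeding cells is at most a constant times the sum, over dependent pairs, of joint probabilities and products of probabilities [18]. This sum tends to zero. The two end regions, where $G$ differs from $\eta Z$, have length $O(\ln^2\ell)$ and do not affect the limit. Thus $\Pr(\sup G\le\sigma\eta b)\to\exp(-e^{-t})$.

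Together with Eq. (19), this gives

$$\frac{f_{\rm cr}}{\sigma\eta\sqrt{2\ln\ell}}\to1\quad\text{in probability},\qquad1\ll\ln\ell\ll\eta^{-2}. \tag{22}$$

If also $\eta^2\ln^3\ell\to0$, the error in Eq. (19) is $o(\eta/b_\ell)$, and

$$\Pr\left\{f_{\rm cr}\le\sigma\eta\Big(b_\ell+\frac t{b_\ell}\Big)\right\}\to\exp(-e^{-t}). \tag{23}$$

## V. CONCLUSION

We have found the weak-disorder depinning threshold of the full sine-Gordon equation for samples of every length. It initially exceeds the typical-trap estimate of Ref. [5] by a factor of order $\sqrt{\ln\ell}$. In that range its dependence on the modulation is given by Eq. (8).

The growth stops when the strongest pinning site and the most dangerous nucleation site have equal thresholds. As $\eta\to0$, a sample of suitable length holds a kink against any fixed force below $f_*$, while no length does so for a force above $f_*$. A description containing only the position and width of one kink cannot capture this limit.

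The number $f_*$ is characterized variationally and bounded here, but not evaluated in closed form. The Gumbel law is proved only for $\ln\ell\ll\eta^{-2/3}$. All the results concern the existence of pinned states and are independent of $\Gamma$; the capture of a moving kink is a separate problem.
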